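# Force-free spatial control of interactions with a corrugated optical sheet in a magnetic field gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Light can pattern the interactions in a quantum gas, but it also pushes on the atoms and scatters from them. The magic-wavelength method removes the force, at a scattering rate proportional to the shift of the Feshbach resonance. We show theoretically that this proportionality can be avoided. A two-dimensional gas is levitated in a magnetic field gradient, and far-detuned light bends it into a sheet whose local height selects the scattering length. We derive a closed-form potential that exerts no force along a sheet of any smooth shape, and a light field that produces it. For the cesium resonance and the 180 Bohr radius range of the magic-wavelength experiment, photon scattering falls at least 240-fold when gravity alone balances the gradient, and at least 740-fold with an added dc electric field. The method applies to static and slowly changing patterns.

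---

Interactions that vary from place to place would let cold atoms realize soliton sources, interfaces between phases and sonic horizons. A magnetic Feshbach resonance [1] sets the scattering length $a$ accurately, but distant coils supply little more than a uniform field and a gradient. Finer patterns have therefore been drawn with light [2]. To be useful, a pattern must last for many dynamical times and leave the trap unchanged.

Clark, Ha, Xu and Chin [3] met both requirements in cesium, using a vector light shift at a wavelength where the total shift of the atoms vanishes. An effective field $\delta B=38$ mG changed $a$ by $180\,a_0$, with a measured loss rate of $1.6\ \mathrm{s^{-1}}$. Their figure of merit, the ratio of $\delta B$ to the photon scattering rate $s$, is fixed by the atom. Its calculated magnitude is $M=130$ mG s.

Later work has made other compromises. Two-field control in $^6$Li gives wide tunability, but its beams add confinement, and spatial patterns were probed for only 1.2 ms [4]. Dysprosium atoms can be dark to the control light, but the molecule then decays at about a quarter of its frequency shift, causing two-body loss [5]. A near-resonant molecular line gives very large shifts in $^{39}$K [6]. We estimate $M\approx3\times10^4$ mG s from those data, but the atoms feel an uncancelled potential of $0.4\ \mu$K per 38 mG. Radio-frequency dressing controls $a$ uniformly [7], and modulated confinement changes the size of the coupling but not its sign [8]. To our knowledge, Ref. [3] remains the benchmark for force-free local control of a condensate.

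In this work we propose a scheme in which light does not shift the resonance. It moves each part of the gas to the height where a real magnetic field has the desired value. The closest earlier work is the use of a gradient to make $a$ vary linearly [9], which Di Carli *et al.* realized in levitated cesium [10]. Here that fixed profile becomes a programmable one, with no dipole force and a scattering rate that is not tied to $\delta B$.

We take a field $B(z)=B_c+B'z$ near a resonance,

$$a(B)=a_{\rm bg}\left[1-\frac{\Delta}{B-B_0}\right],\tag{1}$$

and balance the vertical force on an atom of mass $m$ and magnetic moment $\mu_a$:

$$mg-\mu_aB'+\partial_zU_{\rm dc}=0.\tag{2}$$

Here $U_{\rm dc}$ is an optional dc Stark potential. The energy of an atom is now independent of height, while that of the molecule, which has a different moment, is not. Gravity thus does the job of the scalar light shift in Ref. [3], and the Zeeman effect that of the vector shift. Neither scatters photons. A thin gas held at height $z=Z(\mathbf r)$, with $\mathbf r=(x,y)$, has the scattering length

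$$a(\mathbf r)=a\big(B_c+B'Z(\mathbf r)\big).\tag{3}$$

Inverting Eq. (1) gives the shape $Z$ for a desired pattern, which may change sign.

Bending a trap normally creates a potential along it, through its curvature [11,12] and its varying zero-point energy. We remove both effects by choosing the ground state first. Let $\zeta=z-Z(\mathbf r)$ and $\theta=K\zeta$, and set

$$\Psi_0=\chi(\zeta)\propto e^{(\beta/2)\cos\theta},\qquad \hbar\omega=\beta\,\frac{\hbar^2K^2}{2m}.\tag{4}$$

For large $\beta$, this describes isolated layers of spacing $d=2\pi/K$ and vertical frequency $\omega$, one of which holds the gas. It is the exact zero-energy ground state of

$$V=\hbar\omega\left[(1+|\nabla Z|^2)\left(\frac\beta4\sin^2\theta-\frac12\cos\theta\right)+\frac{\nabla^2Z}{2K}\sin\theta\right].\tag{5}$$

For constant $Z$ this is Razavy's potential [13]. For every $Z$, the state $\Psi_0$ has uniform column density, so the sheet exerts no lateral force on a dilute gas at rest.

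More generally, on states $\Psi=\psi(\mathbf r)\chi(\zeta)$ the Gross-Pitaevskii energy is exactly that of a flat gas (supplement):

$$\mathcal E_2[\psi]=\int d^2r\left[\frac{\hbar^2}{2m}|\nabla\psi|^2+U|\psi|^2+\frac{\gamma_2(\mathbf r)}2|\psi|^4\right].\tag{6}$$

Here $U(\mathbf r)$ is the ordinary lateral trap, and $\gamma_2=\int\gamma\chi^4d\zeta$ with $\gamma=4\pi\hbar^2a(B(z))/m$. The shape of the sheet enters only through the interaction.

Coupling to other transverse modes can be bounded. Let $\sigma=\max|\nabla Z|$, and let $E_\perp\approx\hbar\omega$ be the transverse gap. Let $E_j$ and $\lambda_j$ be the ordered single-particle levels of the sheet and of the flat trap. Then, for $\lambda_j<E_\perp$,

$$\frac{\lambda_j}{1+\sigma^2/(1-\lambda_j/E_\perp)}\le E_j\le\lambda_j.\tag{7}$$

The supplement gives a similar bound for the energy of a repulsive condensate. It also shows that stripe patterns need no small slope, since a sheet bent in one direction can be unrolled.

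The potential $V$ is made from ordinary interference fringes, with one beam pair for each Fourier component. Write $\|F\|$ for the sum of the moduli of the Fourier coefficients of a periodic function $F$. For red-detuned light of wave number $k$ and polarizability volume $\alpha$, the local scattering rate is (supplement)

$$s=\frac43k^3\alpha\,\frac{\|V\|-V}{\hbar}.\tag{8}$$

This rate includes the light that confines the gas vertically. It depends on the shape of the sheet but not on $B'$, so at fixed shape $M$ grows in proportion to the gradient. At fixed gradient and slope, the bound on $s$ for sinusoidal stripes grows only as $\sqrt{\delta B}$.

We evaluate the scheme for the Cs resonance at 47.8 G, with $a_{\rm bg}=950\,a_0$ and $\Delta=157$ mG [3]. A field range of 38 mG then takes $a$ from zero to $185\,a_0$. We choose $\omega=2\pi\times1$ kHz, $\beta=8$ and 1550 nm light. Sheet I is the stripe pattern $Z=Z_0\cos qx$, levitated against gravity alone. Sheet II is the square pattern $Z=\frac12Z_0(\cos qx+\cos qy)$, in a tenfold larger gradient balanced by an electric field.

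| | Ref. [3] | Sheet I | Sheet II |
|---|---|---|---|
| $B'$ (G/cm) | n/a | 31 | 310 |
| $Z_0$ ($\mu$m) | n/a | 6.1 | 0.61 |
| Period $2\pi/q$ ($\mu$m) | n/a | 50 | 30 |
| Largest field slope along the gas (mG/$\mu$m) | 1.7 | 1.9 | 2.8 |
| $s$ for 38 mG (s$^{-1}$) | 0.29 | $\le1.2\times10^{-3}$ | $\le3.9\times10^{-4}$ |
| $M$ (mG s) | 130 | $\ge3.1\times10^4$ | $\ge9.7\times10^4$ |
| Improvement | 1 | $\ge240$ | $\ge740$ |

*Table I. Calculated performance. The benchmark rate is also the calculated one, which is five times below the loss measured in Ref. [3]. The benchmark slope is that of its spatial modulation experiment. No column includes the lateral trap.*

Both patterns are at least as steep as the one demonstrated in Ref. [3]. With 1064 nm light the improvements are still about 40 and 120. Sheet II also exceeds the figure of merit estimated above for $^{39}$K, without the accompanying force.

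The scheme has limits. It needs a gas that is tightly confined in one direction, and the field slope along the gas cannot exceed $B'$. The offset $B_c$ can be changed at any speed without creating a force, but reshaping the sheet takes 10 to 100 ms. We therefore do not match the 10 ns response of Ref. [3]. A magic-wavelength beam can be added for the fast part of a pattern, and then only that part is subject to $M=130$ mG s. Three-body recombination is unchanged. At the densities of Ref. [3] it is comparable to the light-induced loss, so the full gain in lifetime requires a more dilute gas.

In conclusion, a corrugated sheet converts one magnetic field gradient into a programmable pattern of interactions. For cesium it preserves the range and the zero dipole force of magic-wavelength control, and lowers the calculated photon scattering by two to three orders of magnitude. These are analytic predictions and have not been tested experimentally.

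## Supplementary Information

### Model and proposed setup

We use the Gross-Pitaevskii energy

$$\mathcal E_3[\Psi]=\int d^3R\left[\frac{\hbar^2}{2m}|\nabla_3\Psi|^2+(V+U)|\Psi|^2+\frac\gamma2|\Psi|^4\right],\tag{S1}$$

where $\mathbf R=(\mathbf r,z)$ and $U\ge0$. We take $Z$ smooth and periodic, which is no restriction for a finite cloud. We keep one layer, $|\zeta|\le d/2$, with periodic conditions in $\zeta$. The normalized profile is

$$\chi^2=\frac{e^{\beta\cos\theta}}{d\,I_0(\beta)},$$

where $I_0$ is the modified Bessel function. We write $\langle F\rangle=\int F\chi^2d\zeta$.

For Cs, $\hbar^2/2m=h\times38.0$ Hz $\mu$m$^2$. Our parameters give $K=1.81\ \mu\mathrm m^{-1}$, $d=3.47\ \mu$m and $\langle\zeta^2\rangle\approx1/\beta K^2\approx0.04\ \mu\mathrm m^2$. The vertical effective mass of a flat stack is $mI_0^2$, with $I_0(8)=428$. The tunneling energy is then $\hbar^2/(2md^2I_0^2)\approx h\times2\times10^{-5}$ Hz, which justifies keeping one layer.

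The field varies by 0.6 mG (sheet I) or 6 mG (sheet II) over the rms thickness of the gas. The pole of the resonance is at least 157 mG away, so a local coupling $\gamma(z)$ is appropriate. Since $\chi$ is even, the linear variation of $a$ across the layer cancels in $\gamma_2$. The quadratic term corrects Eq. (3) by less than $1\,a_0$.

In the state $|3,3\rangle$, $\mu_a/h=1.06$ kHz/mG and $mg/h=3.27$ kHz/$\mu$m. Gravity alone therefore balances $B'=31$ G/cm. Sheet II needs a further downward force $9mg=h\times29$ kHz/$\mu$m. The Stark shift of Cs is $U_{\rm dc}/h=-0.050\,\mathcal F^2$ Hz for an electric field $\mathcal F$ in V/cm [14]. A field of 30 kV/cm with a gradient of 98 kV/cm$^2$ supplies this force.

### Derivation of the force-free potential

For any smooth positive $\Psi_0$, define

$$V=\frac{\hbar^2}{2m}\frac{\nabla_3^2\Psi_0}{\Psi_0}=\frac{\hbar^2}{2m}\left(|\nabla_3\ln\Psi_0|^2+\nabla_3^2\ln\Psi_0\right).\tag{S2}$$

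With $\ln\Psi_0=\frac\beta2\cos\theta+\text{const}$, the bracket equals

$$\left(\frac{\beta^2}4\sin^2\theta-\frac\beta2\cos\theta\right)|\nabla_3\theta|^2-\frac\beta2\sin\theta\,\nabla_3^2\theta.$$

Substituting $|\nabla_3\theta|^2=K^2(1+|\nabla Z|^2)$ and $\nabla_3^2\theta=-K\nabla^2Z$ gives Eq. (5).

Writing $\Psi=\Psi_0f$ turns the time-dependent Gross-Pitaevskii equation into

$$i\hbar\,\partial_tf=-\frac{\hbar^2}{2m\Psi_0^2}\nabla_3\cdot(\Psi_0^2\nabla_3f)+Uf+\gamma\Psi_0^2|f|^2f.\tag{S3}$$

No potential appears apart from $U$. This identity holds for any slope, any state and either sign of $\gamma$. It is the precise sense in which the dipole force vanishes.

We now allow a weight, $\Psi_0=\sqrt{\rho(\mathbf r)}\,\chi(\zeta)$, and use the coordinates $(\mathbf r,\zeta)$, whose Jacobian is one. Integration by parts gives

$$\mathcal E_3=\int\rho\,d^2r\left\langle\frac{\hbar^2}{2m}\left(|\nabla f-f_\zeta\nabla Z|^2+|f_\zeta|^2\right)+U|f|^2+\frac{\gamma\rho\chi^2}2|f|^4\right\rangle,\tag{S4}$$

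where $\nabla$ is taken at fixed $\zeta$ and subscripts denote derivatives. The single-particle energy is nonnegative, so $\Psi_0$ is the ground state when $U=0$. Setting $\rho=1$ and $f=\psi(\mathbf r)$ gives Eq. (6).

### Accuracy of the two-dimensional description

Factoring out the transverse ground state and applying Temple's inequality is a standard method for flat traps (see, e.g., Ref. [15]). We adapt it to the sheet, with $\rho=1$.

Let $H_\perp$ be the operator with quadratic form $(\hbar^2/2m)\langle|f_\zeta|^2\rangle$. Its ground state is $f=1$, with energy zero, and $E_\perp$ is defined as its next eigenvalue. Let $T=-\hbar^2\nabla^2/2m$, and let $H$ be the full single-particle Hamiltonian.

For $0\le t<1$, a real vector $\mathbf b$, a complex vector $\mathbf A$ and a complex number $w$, minimizing over $w$ shows that

$$|\mathbf A-w\mathbf b|^2+(1-t)|w|^2\ge\mathbf A^\dagger\left(1+\frac{\mathbf b\mathbf b^{\mathsf T}}{1-t}\right)^{-1}\mathbf A.\tag{S5}$$

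Taking $\mathbf A=\nabla f$, $w=f_\zeta$ and $\mathbf b=\nabla Z$ in Eq. (S4), we obtain

$$H\ge cT+U+tH_\perp,\qquad c=\frac1{1+\sigma^2/(1-t)}.\tag{S6}$$

*Single-particle levels.* Trial states $f=\psi(\mathbf r)$ and the min-max principle give $E_j\le\lambda_j$. For the lower bound, take $t=\lambda_j/E_\perp$ and use $H\ge c(T+U)+tH_\perp$. The operator on the right separates. Its transversely excited levels are at least $tE_\perp=\lambda_j$, and its other levels are $c\lambda_i$. Its $j$th level is thus at least $c\lambda_j$, which proves Eq. (7). For sheet II, $\sigma=0.091$, and all levels below $0.15E_\perp$ are within 1% of their flat values.

*Repulsive condensate.* Suppose $\gamma\ge0$ throughout the layer. Let $\psi>0$ minimize $\mathcal E_2$ for $N$ atoms, with density $n=\psi^2$ and chemical potential $\mu$. Define $W=\gamma\chi^2n$, so that $\langle W\rangle=\gamma_2n$. If $\max\gamma_2n<E_\perp/2$, the minimum energies obey

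$$\mathcal E_2-N(2\sigma^2\mu+\delta)\le\mathcal E_3\le\mathcal E_2,\qquad\delta=\max_{\mathbf r}\frac{\langle W^2\rangle-\langle W\rangle^2}{E_\perp/2-\langle W\rangle}.\tag{S7}$$

The upper bound follows from Eq. (6). For the lower bound, use $|f|^4\ge2n|f|^2-n^2$ and Eq. (S6) with $t=1/2$:

$$\mathcal E_3\ge\left(f,\left[cT+U+\tfrac12H_\perp+W\right]f\right)-\frac12\int\gamma_2n^2d^2r.$$

Temple's inequality [16] states that an operator $A$ whose second eigenvalue is at least $e$ satisfies $A\ge\bar A-\mathrm{Var}(A)/(e-\bar A)$. The mean $\bar A$ and the variance may be taken in any state with $\bar A<e$. At each $\mathbf r$ we apply it to $A=\frac12H_\perp+W$, with the state $f=1$. Since $W\ge0$, we may take $e=E_\perp/2$, and hence $A\ge\gamma_2n-\delta$.

Because $\psi$ is positive, $\mu$ is the lowest eigenvalue of $T+U+\gamma_2n$. It follows that

$$\mathcal E_3\ge N(c\mu-\delta)-\frac12\int\gamma_2n^2d^2r.$$

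Equation (S7) now follows from $\mathcal E_2=N\mu-\frac12\int\gamma_2n^2d^2r$ and $1-c\le2\sigma^2$. The term $\delta$ is second order in the mean-field energy and is present for a flat layer too.

If $a<0$ anywhere, the functional (S1) has no minimum. Equations (S3) and (6) remain exact identities. Using Eq. (6) for the dynamics is then the usual quasi-two-dimensional approximation for $|\gamma_2|n\ll\hbar\omega$, for which we claim no error bound.

### Stripe patterns with steep slopes

For $Z=Z(x)$, choose $\rho=\sqrt{1+Z'^2}$, so that $du=\rho\,dx$ is arc length. Equation (S2) then adds two terms to Eq. (5):

$$V_\rho=\frac{\hbar\omega}{2K}\frac{Z'^2Z''}{\rho^2}\sin\theta+\frac{\hbar^2}{2m}\frac{(\sqrt\rho)''}{\sqrt\rho}.\tag{S8}$$

The ground state has uniform density per unit area of the sheet. By Eq. (S4), the coupling in the unrolled plane $(u,y)$ is $\rho\gamma_2$. The known factor $\rho$ can be included in the design of $Z$, and it equals one at the extrema.

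Take $U=0$ and a periodic cell. Let $\lambda_j=\hbar^2p_j^2/2m$ be the levels of the unrolled plane, and let $\kappa=\max|Z''|$. For any slope and $\lambda_j<E_\perp$,

$$1-\frac{\lambda_j}{E_\perp}\le\frac{E_j}{\lambda_j}\le1+\frac{\sigma^2}{I_0^2}+\langle\zeta^2\rangle(\kappa+\sigma p_j)^2,\tag{S9}$$

apart from the ground level, for which $E_j=\lambda_j=0$.

*Lower bound.* The matrix in Eq. (S5) is at least $(1-t)(1+\mathbf b\mathbf b^{\mathsf T})^{-1}$. The right side of Eq. (S5) is therefore at least $(1-t)(|f_u|^2+|f_y|^2)$. The separation argument above, with $t=\lambda_j/E_\perp$, gives the bound.

*Upper bound.* Write $Z'=\tan\vartheta$ and use the trial states

$$f=\psi+v(\zeta)\phi,\qquad\phi=\sin\vartheta\,\psi_u,\qquad v'=1-\frac{e^{-\beta\cos\theta}}{I_0},\qquad v(0)=0.$$

The function $v$ is odd and periodic, so $\langle v\rangle=\langle vv'\rangle=0$. Direct integration gives $\langle v'\rangle=\langle v'^2\rangle=1-I_0^{-2}$. Since $v$ is concave on $[0,d/2]$, vanishes at both ends and has $v'<1$, we have $|v|\le|\zeta|$.

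In units of $\hbar^2/2m$, the kinetic term of Eq. (S4) averages to

$$\left(1+\frac{Z'^2}{I_0^2}\right)|\psi_u|^2+|\psi_y|^2+\langle v^2\rangle\left(|\phi_x|^2+|\phi_y|^2\right).$$

Here $\phi_x=\vartheta_u\psi_u+Z'\psi_{uu}$ and $\phi_y=\sin\vartheta\,\psi_{uy}$, with $|\vartheta_u|\le\kappa$. Let $\psi$ lie in the span of the first $j$ plane waves. The $L^2$ norm of $(\phi_x,\phi_y)$ is then at most $\kappa+\sigma p_j$ times that of $(\psi_u,\psi_y)$. The norm of $f$ is at least that of $\psi$, so the min-max principle completes the proof.

Sheet I has $\sigma=0.77$ and $\kappa=0.097\ \mu\mathrm m^{-1}$. Its levels agree with the flat ones to about 1% for $p_j\le0.5\ \mu\mathrm m^{-1}$, and to about 4% for $p_j\le1\ \mu\mathrm m^{-1}$.

### Light field, scattering rate and performance

Fourier synthesis of optical potentials is established for lattices [17]. Here we expand $V=\sum_{\mathbf Q}V_{\mathbf Q}e^{i\mathbf Q\cdot\mathbf R}$. For each pair $\pm\mathbf Q$ with $0<|\mathbf Q|<2k$, take two plane waves of equal intensity with $\mathbf k_1-\mathbf k_2=\mathbf Q$. Polarize both normal to the plane of their wave vectors. Their field solves Maxwell's equations and is linearly polarized everywhere, so it causes no vector light shift.

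For red detuning, a suitable intensity and relative phase give the light shift

$$V_{\mathbf Q}e^{i\mathbf Q\cdot\mathbf R}+\text{c.c.}-2|V_{\mathbf Q}|.$$

Different pairs are offset in frequency by much more than $\omega$, or applied in rapid sequence, so that their shifts add. The spatial mean $V_{\mathbf 0}$ is nonnegative by Eq. (S2). The total light shift is therefore

$$U_L=V-\|V\|,\tag{S10}$$

which differs from $V$ by a constant. Components with $|\mathbf Q|\ge2k$ must be omitted, and they change $V$ by at most the sum of their moduli.

Light of intensity $I$ gives $U_L=-2\pi\alpha I/c_0$, where $c_0$ is the speed of light. The Rayleigh cross section is $8\pi k^4\alpha^2/3$ and the photon flux is $I/\hbar c_0k$. Hence $s=\frac43k^3\alpha|U_L|/\hbar$, which is Eq. (8).

The norm $\|\cdot\|$ is subadditive and submultiplicative, and it bounds the maximum of a function. Define

$$\Gamma=\big\|1+|\nabla Z|^2\big\|,\qquad D=\|\nabla^2Z\|,\qquad S_l=\|e^{ilKZ}\|.$$

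The first term of Eq. (5) is $\frac18\beta\hbar\omega(1+|\nabla Z|^2)(1-\cos2\theta)$. It is nonnegative, and its norm is at most $\frac18\beta\hbar\omega\Gamma(1+S_2)$. The remaining terms have modulus at most $\frac12\hbar\omega\Gamma(1+D/K)$, and norm at most $S_1$ times this. At every point, and therefore for every state of the gas,

$$|U_L|\le\hbar\omega\,\Gamma\left[\frac\beta8(1+S_2)+\frac12\left(1+\frac DK\right)(1+S_1)\right].\tag{S11}$$

For both examples, $\Gamma=1+\sigma^2$ and $D=q^2Z_0$.

Sheet I also contains $V_\rho$. The Fourier coefficients of $\rho^{-2}=1/(1+\sigma^2\sin^2qx)$ are nonnegative and sum to its value at $x=0$, so $\|\rho^{-2}\|=1$. It follows that $\|Z''(1+Z'^2/\rho^2)\|\le\Gamma D$, and Eq. (S11) already covers the first term of Eq. (S8). The second term has norm at most $\hbar^2\kappa^2\Gamma/2m<10^{-3}\hbar\omega$.

A sinusoid has $\|e^{iX\cos qx}\|=\sum_n|J_n(X)|$, where $J_n$ are Bessel functions. We use $\sum J_n^2=1$, $\sum n^2J_n^2=X^2/2$ and $\sum(n^2+\nu^2)^{-1}=(\pi/\nu)\coth\pi\nu$. The Cauchy-Schwarz inequality with weights $n^2+X^2/2$ then gives

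$$\Big(\sum_n|J_n(X)|\Big)^2\le P(X)\equiv\sqrt2\,\pi X\coth\frac{\pi X}{\sqrt2}.\tag{S12}$$

Stripes thus have $S_l\le\sqrt{P(lKZ_0)}$, and the square pattern has $S_l\le P(lKZ_0/2)$.

| | $KZ_0$ | $\Gamma$ | $D/K$ | Bound on $S_1$ | Bound on $S_2$ | Bound on $\lvert U_L\rvert/\hbar\omega$ |
|---|---|---|---|---|---|---|
| Sheet I | 11.1 | 1.593 | 0.053 | 7.03 | 9.94 | 24.2 |
| Sheet II | 1.11 | 1.008 | 0.015 | 2.93 | 5.01 | 8.1 |

*Table S1. Evaluation of Eq. (S11).*

In atomic units, the polarizability at laser frequency $\omega_L$ is

$$\alpha=\frac13\sum_{i=1,2}\frac{d_i^2\,\omega_i}{\omega_i^2-\omega_L^2}+\alpha_{\rm core}.$$

The D-line data of Ref. [3] give $d_i=4.49,\ 6.32$ and $\omega_i=0.05093,\ 0.05346$, and we take $\alpha_{\rm core}=16$. Then $\alpha=571\,a_0^3$ at 1550 nm and $1161\,a_0^3$ at 1064 nm. The corresponding values of $\frac43k^3\alpha$ are $7.5\times10^{-9}$ and $4.7\times10^{-8}$. Multiplying by $\omega=6283\ \mathrm{s^{-1}}$ and by the last column of Table S1 gives the rates in the main text. Raman scattering adds of order 1% or less.

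The same formula gives our estimate for $^{39}$K. With $\alpha=599\,a_0^3$ at 1064 nm, the rate is $3.2\times10^{-3}\ \mathrm{s^{-1}}$ per $\mu$K of light shift. The reported resonance shifts are 83 to 95 mG per $\mu$K [6].

At 1550 nm, $2k=8.1\ \mu\mathrm m^{-1}$. Only harmonics of $q$ above order 57 (sheet I) or 34 (sheet II) are omitted. The Bessel coefficients obey $|J_n(X)|\le(X/2)^n/n!$, and those of $\rho^{-2}$ fall by a factor 0.116 every two orders. The omitted terms total less than $10^{-10}\hbar\omega$. The significant components of sheet I reach $|\mathbf Q|\approx2K\sqrt{1+\sigma^2}=4.6\ \mu\mathrm m^{-1}$. They require roughly a hundred pairs, at half-angles up to about $35^\circ$.

### Technical imperfections and time dependence

The following are estimates of practical requirements. They are not used in the derivations above.

A fractional error $\epsilon$ in the force balance leaves a lateral potential $\epsilon\mu_a\delta B=\epsilon h\times40$ kHz. To match the $k_B\times1$ nK residual of Ref. [3], one needs $\epsilon\le5\times10^{-4}$. Independent 1% errors in the complex fringe amplitudes add in quadrature. They give a roughness of about $0.01\hbar\omega$, or $k_B\times0.5$ nK. As in any dipole trap, accidental molecular lines must be avoided.

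Maxwell's equations require a lateral curvature of the static fields, which is independent of the pattern and belongs to $U$. For axial symmetry, the magnetic part is $-\mu_aB'^2r^2/8B_c$. This is $-h\times0.03$ Hz $(r/\mu\mathrm m)^2$ for sheet I. For sheet II, we choose the electrodes so that $\partial_z^2U_{\rm dc}=0$, and the magnetic and electric parts then total $-h\times6.3$ Hz $(r/\mu\mathrm m)^2$. Cancelling this within a radius of $25\ \mu$m takes a light shift of about $h\times4$ kHz. That adds $2\times10^{-4}\ \mathrm{s^{-1}}$ and leaves an improvement of about 500.

Equation (S3) remains valid for any $B_c(t)$, and for any $B'(t)$ that keeps Eq. (2) satisfied. Patterns of the form $B_c(t)+B'(t)Z(\mathbf r)$ are thus free of force at any speed the coils and electrodes allow. A moving sheet instead exerts the inertial force $-m\ddot Z\nabla Z$, which follows from the Lagrangian $\frac12m[\dot{\mathbf r}^2+(\dot Z+\dot{\mathbf r}\cdot\nabla Z)^2]$. Reshaping in a time $\tau$ involves an energy of order $m(2Z_0/\tau)^2$. This equals $h\times5$ Hz at $\tau=100$ ms for sheet I and at $\tau=10$ ms for sheet II.
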